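\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{const}{Construction}
\newtheorem{eg}{Example}
\newtheorem{note}{Remark}

\title{Codes with Sequential Recovery:\\ A Short Proof of the Tight Rate Bound and a Matching Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code with sequential recovery repairs any $t$ erased symbols one after another, reading at most $r$ symbols for each repair. Balaji, Kini and Kumar determined the largest rate of such a linear code for every $t$ and every $r\ge 3$. This is the principal result of Balaji's thesis. We give a short, self-contained proof of both the upper bound and its tightness.

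The bound follows from an induction that passes from $t$ to $t-2$ by deleting some rows and columns of a parity-check matrix. The matching binary code stores message bits on the edges of a bipartite graph of large girth, and a tree of partial sums at each vertex. Even and odd $t$ are handled together. An independent argument, given in an appendix, extends the theorem to $r\le 2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distributed storage system keeps the symbols of a codeword on different nodes, so that the loss of a node is an erasure. Locally recoverable (LR) codes \cite{GHSY} allow a lost symbol to be rebuilt from a few others. When several nodes are lost together, a symbol that has just been rebuilt can help to rebuild the next. This paper concerns the least storage overhead at which such repair is possible.

Throughout, codes are linear, weight means Hamming weight, and $r,t$ are positive integers unless stated otherwise.

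\subsection{Codes with Sequential Recovery}

\begin{defn}
An $[n,k]$ code over $\mathbb F_q$ is an $(n,k,r,t)$ \emph{sequential-recovery LR code} (S-LR code) if every set of at most $t$ erased coordinates can be ordered so that each erased symbol is a fixed linear combination of at most $r$ symbols, each of them unerased or earlier in the order.
\end{defn}

Call a dual codeword of weight at most $r+1$ a \emph{local check}. The definition is equivalent to the following standard condition (see \cite{SCY}):
\begin{quote}
$(*)$ \ For every set $E$ of coordinates with $1\le |E|\le t$, the support of some local check meets $E$ in exactly one coordinate.
\end{quote}
Indeed, the first step in the recovery of $E$ supplies such a check. Conversely, such a check recovers one symbol of $E$, after which $(*)$ applies to the rest.

\subsection{An Overview of the Literature}

\paragraph{Two Erasures}
Sequential recovery goes back to Prakash, Lalitha and Kumar \cite{PLK}, who showed that the best rate for $t=2$ is $r/(r+2)$.

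\paragraph{Three Erasures}
For $t=3$ the best rate is $r^2/(r+1)^2$, by work of Song and Yuen \cite{SY} and of Song, Cai and Yuen \cite{SCY}. The latter paper also conjectured the form of the answer for general $t$.

\paragraph{More Than Three Erasures}
Rawat, Mazumdar and Vishwanath \cite{RMV} used graphs of large girth to reach rate at least $(r-1)/(r+1)$ for every $t$. Balaji, Prasanth and Kumar \cite{BPK} settled $t=4$. The general answer is due to Balaji, Kini and Kumar \cite{BKK17,BKK18}, and appears in Chapters 3 and 4 of the thesis \cite{Bal}.

\begin{thm}[Tight Rate Bound \cite{BKK17,Bal}]\label{thm:main}
Let $r\ge 3$, $t\ge 1$ and $s=\lfloor (t-1)/2\rfloor$. Every $(n,k,r,t)$ S-LR code over any finite field satisfies
\begin{equation}\label{eq:main}
\frac kn\ \le\
\begin{cases}
\dfrac{r^{s+1}}{r^{s+1}+2\sum_{i=0}^{s}r^i} & \text{for even } t,\\[3ex]
\dfrac{r^{s+1}}{r^{s+1}+2\sum_{i=1}^{s}r^i+1} & \text{for odd } t.
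\end{cases}
\end{equation}
For all such $r$ and $t$, some binary S-LR code attains equality.
\end{thm}

\paragraph{Existing Proofs}
The proofs of \eqref{eq:main} known to us first arrange a matrix of local checks in a staircase of about $t/2$ layers, and establish the shape of its blocks by induction. The block sizes then satisfy a system of linear inequalities, which depends on the parity of $t$. The system is solved by successive elimination \cite{BKK17,Bal} or by linear-programming duality \cite{BKK17}.

For tightness, \cite{Bal} builds a layered base graph for each parity of $t$ and colours its edges. It then raises the girth by a lift along the perfect matchings of an auxiliary graph of large girth; see also \cite{BKKncc}.

\subsection{Contributions and Organization}

\begin{enumerate}
\item \textbf{Upper bound} (Section~\ref{sec:bound}). From \cite{BPK,BKK17,Bal} we take the matrix of local checks and the count of its nonzero entries by columns of weight one, two and at least three. The new step is a reduction from $t$ to $t-2$. It replaces the staircase, the lemma on its blocks and the solution of the linear systems.

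\item \textbf{Matching construction} (Section~\ref{sec:const}). The closest earlier codes are those of \cite{BPK} for $t=4,5$. They put message bits on the edges of a bipartite graph and take parities of parities, with one further round on one side when $t=5$. Repeated grouping into sets of size $r$ is also used in \cite{BKKncc}. Our change is to do all the grouping inside single vertices of a graph of larger degree. Any grouping then works, so there is no base graph to design, colour or lift.

\item \textbf{Small locality} (Appendix~\ref{app}). Theorem~\ref{thm:main} also holds for $r\le2$. We are not aware of an earlier proof for $r=2$ and general $t$. The proof of Theorem~\ref{thm:main} does not use the appendix.
\end{enumerate}

\section{An Upper Bound on the Rate of S-LR Codes}\label{sec:bound}

For integers $c,t\ge0$, put
\[
g(c)=\sum_{i=1}^{c}r^{-i},\qquad
\sigma_t=g(\lceil t/2\rceil)+g(\lfloor t/2\rfloor).
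\]
On dividing numerator and denominator by $r^{s+1}$, both cases of \eqref{eq:main} become $k/n\le 1/(1+\sigma_t)$, that is,
\begin{equation}\label{eq:goal}
n-k\ \ge\ \sigma_t\,k .
\end{equation}
Since $r\,g(c)=1+g(c-1)$ for $c\ge1$, we have
\begin{equation}\label{eq:rec}
\sigma_0=0,\qquad \sigma_1=1/r,\qquad r\sigma_t=2+\sigma_{t-2}\quad(t\ge2).
\end{equation}
The hypothesis $r\ge3$ enters only through the estimate $\sigma_t<2/(r-1)\le1$.

We deduce \eqref{eq:goal} from a statement about matrices. The matrix in it need not have full rank, and may have no rows or no columns.

\begin{lem}\label{lem:matrix}
Let $r\ge3$ and $t\ge0$. Let $H$ be an $m\times n$ matrix over a field in which every row has weight at most $r+1$ and every set of at most $t$ columns is linearly independent. Then $m\ge\sigma_t(n-m)$.
\end{lem}

\begin{proof}
Write $\kappa=n-m$ and use induction on $t$. The case $t=0$ is trivial. For $t\ge1$ no column is zero, so $n\le(r+1)m$. This says $\kappa\le rm$, which is the case $t=1$.

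Let $t\ge2$. Suppose that $H$ has $n_1$ columns of weight one and $n_3$ columns of weight at least three. The columns of weight one are pairwise independent, so their nonzero entries lie in $n_1$ different rows. Delete these $n_1$ rows, and keep only the columns that have weight two in $H$. The resulting matrix $H'$ has $m'=m-n_1$ rows and $n-n_1-n_3=m'+\kappa-n_3$ columns.

\medskip
\noindent\emph{Claim: every set of at most $t-2$ columns of $H'$ is independent.}

Take a minimal dependent set of columns of $H'$, of size $\ell$, and a linear relation among them with all coefficients nonzero. These columns have rank $\ell-1$, so they have nonzero entries in at least $\ell-1$ rows of $H'$. The relation forces each such row to contain at least two of those entries. In $H$, the same columns have exactly $2\ell$ nonzero entries, so at most two lie in deleted rows. The same linear combination, formed in $H$, is therefore supported on at most two deleted rows, and it can be cancelled by at most two columns of weight one. This gives a dependent set of at most $\ell+2$ columns of $H$. Hence $\ell+2>t$, proving the claim.

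\medskip
By the induction hypothesis and $\sigma_{t-2}<1$,
\begin{equation}\label{eq:ind}
m'\ \ge\ \sigma_{t-2}(\kappa-n_3)\ \ge\ \sigma_{t-2}\,\kappa-n_3 .
\end{equation}
Counting the nonzero entries of $H$ by rows and by columns gives
\begin{equation}\label{eq:count}
(r+1)m\ \ge\ 2n-n_1+n_3\ =\ m+2\kappa+m'+n_3 .
\end{equation}
Together with \eqref{eq:rec}, these yield $rm\ge(2+\sigma_{t-2})\kappa=r\sigma_t\kappa$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:main}]
Let the $m$ rows of $H$ be local checks that form a basis of the span of all local checks. Then $m\le n-k$. If $x$ is a nonzero vector of weight at most $t$, then by $(*)$ some local check meets its support exactly once, and so is not orthogonal to $x$. Hence $Hx\ne0$. Lemma~\ref{lem:matrix} therefore applies, and
\[
n-k\ \ge\ m\ \ge\ \sigma_t(n-m)\ \ge\ \sigma_t k. \qedhere
\]
\end{proof}

\begin{note}[Conditions for Equality]
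If a code attains \eqref{eq:main} with $t\ge2$, then $m=n-k$, and \eqref{eq:ind} and \eqref{eq:count} are equalities. Thus $n_3=0$, every row of $H$ has weight $r+1$, and $H'$ attains equality in Lemma~\ref{lem:matrix} for $t-2$. Repeating this, and listing the rows and columns in their order of deletion, recovers the staircase form of an optimal parity-check matrix found in \cite{BKK17,Bal}.
\end{note}

\section{A Matching Construction of Binary S-LR Codes}\label{sec:const}

In this section $r,t\ge1$ are arbitrary. Put $a=\lceil t/2\rceil$ and $b=\lfloor t/2\rfloor$.

\subsection{Graphs of Large Girth}

Like the construction in \cite{Bal}, ours needs a regular graph of large girth. The existence of such graphs is classical \cite{ES}. For completeness we include a proof, by the permutation argument of Biggs \cite{Big88,Big89}.

\begin{lem}\label{lem:girth}
For all $D,t\ge1$ there is a finite, simple, $D$-regular bipartite graph with no cycle of length at most $t$.
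\end{lem}

\begin{proof}
Let $W$ be the set of words of length at most $t$ over $\{1,\dots,D\}$ in which adjacent letters differ. Let $\tau_i$ be the involution of $W$ that exchanges $w$ and $wi$ whenever both lie in $W$, and fixes all other words. The $\tau_i$ are distinct, since $\tau_i$ sends the empty word to $i$. Take two copies of the symmetric group on $W$, and join $\pi$ in one copy to $\tau_i\pi$ in the other, for each $i$.

A cycle of length $\ell\le t$ would give $\tau_{i_\ell}\cdots\tau_{i_1}=\mathrm{id}$ with adjacent indices distinct. But this product sends the empty word to $i_1\cdots i_\ell$.
\end{proof}

\subsection{The Code}

\begin{const}\label{con}
Let $G$ be an $r^a$-regular bipartite graph as in Lemma~\ref{lem:girth}, with $k$ edges. Store one message bit on each edge. Set $h(v)=a$ for the left vertices $v$ and $h(v)=b$ for the right vertices.

The symbols of \emph{level $0$} at $v$ are the $r^a$ bits on its edges. For $i=1,\dots,h(v)$, split the symbols of level $i-1$ at $v$ arbitrarily into groups of size $r$, and store the binary sum of each group as a parity symbol of \emph{level $i$} at $v$. A codeword consists of the message bits and all the parity symbols.
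\end{const}

Each side of $G$ has $k/r^a$ vertices. Hence the left side carries $k/r^i$ parity symbols of level $i$ for $1\le i\le a$, and the right side does so for $1\le i\le b$. The code has dimension $k$, and
\[
n-k=\bigl(g(a)+g(b)\bigr)k=\sigma_tk,
\]
which is equality in \eqref{eq:goal}. The next lemma therefore completes the proof of Theorem~\ref{thm:main}.

\begin{lem}\label{lem:recover}
Construction~\ref{con} gives an $(n,k,r,t)$ S-LR code.
\end{lem}

\begin{proof}
Each parity symbol and its $r$ summands form a local check. Let $E$ be a nonempty set of symbols that none of these checks meets exactly once. By $(*)$, it suffices to show that $|E|\ge t+1$.

Let $F$ be the subgraph of $G$ formed by the edges whose bits are in $E$. Every parity symbol in $E$ has a summand in $E$. Descending through the levels, we see that every symbol of $E$ at a vertex $v$ involves the bit on some edge of $F$ at $v$. In particular, $F$ has an edge. If $F$ contains a cycle, then $|E|\ge t+1$ by the choice of $G$. So assume that $F$ is a forest. It then has at least two leaves.

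Let $v$ be a leaf, and let $x_0$ be the bit on its edge in $F$. Exactly one symbol $x_i$ of each level $i\le h(v)$ at $v$ involves $x_0$, and no other symbol at $v$ can be in $E$. The check defining $x_i$ contains $x_{i-1}$ and $x_i$, and its other symbols are outside $E$. Hence $x_{i-1}\in E$ forces $x_i\in E$. As $x_0\in E$, the set $E$ contains $h(v)\ge b$ parity symbols at $v$.

If $F$ is a single edge, its two ends give $|E|\ge1+a+b=t+1$. Otherwise $F$ has at least two edges and at least two leaves, so $|E|\ge2+2b\ge t+1$.
\end{proof}

\begin{eg}
For $r=t=3$ we may take $G=K_{9,9}$, so that the message is a $9\times9$ array. Cut each row and each column into three triples, and store the sums of all these triples and the nine row totals. Then $k=81$ and $n=81+54+9=144$, and the rate is the optimal $9/16$.
\end{eg}

\begin{note}[Block Length]
Theorem~\ref{thm:main} makes no demand on the block length, and Construction~\ref{con} does not try to keep it small. The lifted codes of \cite{Bal,BKKncc} have length $r^{O(t)}$ and are much shorter for large $t$.
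\end{note}

\section{Summary}

The least redundancy per message symbol of an S-LR code obeys the recursion $r\sigma_t=2+\sigma_{t-2}$. We obtained this recursion directly from a matrix of local checks, using one deletion step and one count of nonzero entries. The two terms of its solution, $g(\lceil t/2\rceil)$ and $g(\lfloor t/2\rfloor)$, count the partial sums stored per message bit on the two sides of a bipartite graph in a binary code that attains the bound.

\appendix
\section{Extension to Locality $r\le2$}\label{app}

Section~\ref{sec:const} holds for all $r\ge1$, so only Lemma~\ref{lem:matrix} has to be extended. We use the standard method of discharging, with weights given by truncated shortest-path labels.

\begin{prop}
Lemma~\ref{lem:matrix}, and hence Theorem~\ref{thm:main}, hold for every $r\ge1$.
\end{prop}

\begin{proof}
The cases $t\le1$ did not use $r\ge3$. Let $t\ge2$, $a=\lceil t/2\rceil$, $b=\lfloor t/2\rfloor$ and $\sigma=\sigma_t$. The function $g$ is increasing, and $g(c)/c$ is nonincreasing for $c\ge1$. In particular, $g$ is subadditive.

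\paragraph{Labels}
Let $N_j$ be the set of rows in which column $j$ of $H$ is nonzero. Give each row $v$ a label $c(v)\in\{1,\dots,b+1\}$, with the sum of the labels as large as possible subject to
\begin{equation}\label{eq:label}
c(v)\ \le\ 1+\sum_{u\in N_j\setminus\{v\}}c(u)\qquad\text{for all $j$ and all $v\in N_j$.}
\end{equation}
Such a labelling exists, since the constant labelling $1$ satisfies \eqref{eq:label}. Call $v$ \emph{near} if $c(v)\le b$, and \emph{far} otherwise.

The label of a near row $v$ cannot be raised, so \eqref{eq:label} is an equality for some column $j$ with $v\in N_j$. Choose one such column, and call it the \emph{pivot} of $v$. Its other rows have labels smaller than $c(v)$. Hence those rows are near, and different rows have different pivots.

The unit vector $e_v$ is a linear combination of the pivot of $v$ and the unit vectors of the other rows of that pivot. By induction on $c(v)$, it follows that for every near row $v$, the vector $e_v$ is a linear combination of at most $c(v)$ pivots.

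\paragraph{Payments}
A near row $v$ pays $\sigma-g(c(v)-1)$ to its pivot, and $g(c(v))$ to each other column in its support. A far row pays $g(a)$ to each column in its support. Every row pays at most $1+\sigma$ in total, because
\[
\sigma-g(c-1)+r\,g(c)=1+\sigma,\qquad
(r+1)\,g(a)=1+g(a-1)+g(a)\le1+\sigma .
\]
We check that every column $j$ receives at least $\sigma$.
\begin{enumerate}
\item Suppose that $j$ is the pivot of $v$. The labels of its other rows add up to $c(v)-1$. By subadditivity those rows pay at least $g(c(v)-1)$, and $v$ pays $\sigma-g(c(v)-1)$.

\item Suppose that $N_j$ contains a far row, so that $j$ is not a pivot. That row pays $g(a)$. If there is a second far row, it pays $g(a)\ge g(b)$. If not, the other rows are near, and their labels add up to at least $b$ by \eqref{eq:label}, so they pay at least $g(b)$.

\item Suppose that $j$ is not a pivot and all its rows are near. Then column $j$ is a linear combination of at most $S=\sum_{v\in N_j}c(v)$ pivots. This gives a dependent set of at most $S+1$ columns, so $S\ge t=a+b$. Column $j$ receives
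\[
\sum_{v\in N_j}g(c(v))\ \ge\ S\,\frac{g(b)}{b}\ \ge\ a\,\frac{g(b)}{b}+g(b)\ \ge\ g(a)+g(b).
\]
\end{enumerate}
Comparing totals gives $\sigma n\le(1+\sigma)m$, which is $m\ge\sigma(n-m)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal}
S.~B. Balaji, \emph{Erasure Codes for Distributed Storage: Tight Bounds and Matching Constructions}, Ph.D. thesis, Indian Institute of Science, 2018, arXiv:1806.04474.

\bibitem{BKK17}
S.~B. Balaji, G.~R. Kini and P.~V. Kumar, ``A tight rate bound and a matching construction for locally recoverable codes with sequential recovery from any number of multiple erasures,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017, pp.~1778--1782. Full version: arXiv:1611.08561.

\bibitem{BKKncc}
S.~B. Balaji, G.~R. Kini and P.~V. Kumar, ``A rate-optimal construction of codes with sequential recovery with low block length,'' in \emph{Proc. National Conference on Communications}, 2018, arXiv:1801.06794.

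\bibitem{BKK18}
S.~B. Balaji, G.~R. Kini and P.~V. Kumar, ``A tight rate bound and matching construction for locally recoverable codes with sequential recovery from any number of multiple erasures,'' arXiv:1812.02502, 2018.

\bibitem{BPK}
S.~B. Balaji, K.~P. Prasanth and P.~V. Kumar, ``Binary codes with locality for four erasures,'' arXiv:1607.02817, 2016.

\bibitem{Big88}
N.~L. Biggs, ``Girth and residual finiteness,'' \emph{Combinatorica}, vol.~8, pp.~307--312, 1988.

\bibitem{Big89}
N.~L. Biggs, ``Cubic graphs with large girth,'' \emph{Ann. New York Acad. Sci.}, vol.~555, pp.~56--62, 1989.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs, ``Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl,'' \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, vol.~12, pp.~251--257, 1963.

\bibitem{GHSY}
P.~Gopalan, C.~Huang, H.~Simitci and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, pp.~6925--6934, 2012.

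\bibitem{PLK}
N.~Prakash, V.~Lalitha and P.~V. Kumar, ``Codes with locality for two erasures,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014, pp.~1962--1966.

\bibitem{RMV}
A.~S. Rawat, A.~Mazumdar and S.~Vishwanath, ``Cooperative local repair in distributed storage,'' arXiv:1409.3900, 2014.

\bibitem{SCY}
W.~Song, K.~Cai and C.~Yuen, ``On sequential locally repairable codes,'' arXiv:1610.09767, 2016.

\bibitem{SY}
W.~Song and C.~Yuen, ``Locally repairable codes with functional repair and multiple erasure tolerance,'' arXiv:1507.02796, 2015.

\end{thebibliography}

\end{document}
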